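\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\Opp}{\operatorname{Opp}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Product replacement with an accumulator]{Product replacement with an accumulator: a short proof of the mixing bound}
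\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcinkowski and Mizerka proved that, for a finite group $G$ with $k>5$ generators, the product replacement accumulator algorithm returns a nearly uniform element after $O(k^2\log|G|)$ steps. We give a short proof of their theorem, with slightly better constants. Their computer calculation is replaced by a dimension count, which reduces the problem to the known estimate for product replacement without an accumulator.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$ is given by a generating $k$-tuple, and that we want a random element of $G$. The product replacement algorithm \cite{CLMNO} repeatedly multiplies one entry of the tuple by another entry or its inverse. Lubotzky and Pak \cite{LP} showed that property (T) for $\Aut(\F_k)$ would force this walk on tuples to mix quickly. Property (T) was later established, with explicit constants, in \cite{KNO} for $k=5$ and in \cite{KKN} for $k>5$.

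A random generating tuple does not directly provide a random element, since its entries can be biased \cite{BP}. The remedy of Leedham-Green and Murray \cite{LGM} is to keep one more element, the accumulator, which is multiplied by entries of the tuple as the walk proceeds. Marcinkowski and Mizerka \cite{MM} bounded the running time of a version of this procedure, which they call the \textit{product replacement accumulator algorithm}. We prove their bound in the following form.

\begin{theorem*}[Theorem \ref{t:main}]
Let $k>5$. Run the product replacement accumulator algorithm for $t$ steps from a generating $k$-tuple of a finite group $G$. The law $\nu_t$ of the output and the uniform law $U_G$ satisfy
\[
\|\nu_t-U_G\|_{\mathrm{tv}}<\epsilon
\quad\text{for}\quad
t\geq \frac{20k^2}{k-5}\Big(\frac{k+1}{2}\log|G|+\log(\epsilon^{-1})\Big).
\]
\end{theorem*}

This contains the main result of \cite{MM}, which has $8/0.35\approx 23$ in place of $20$, and $k+1$ in place of $\frac{k+1}{2}$.

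The proof in \cite{MM} takes place in the group ring of $\A_k\cong\F_k^2\rtimes\SAut(\F_k)$ and combines two computer-certified inequalities. The first is a published inequality for $\SAut(\F_5)$ from \cite{KKN}, which concerns the tuple only. The second controls the accumulator. It is the new ingredient of \cite{MM}, and is obtained by semidefinite programming in $\mathbb R[\A_5]$ followed by a certification in interval arithmetic. We also quote the first inequality (Theorem \ref{t:kkn}). It is our only outside input, and our only dependence on a computer. We use neither the second inequality nor the group $\A_k$.

In their place we show that the bias of an entry is always small in the Fourier sense: its nontrivial Fourier coefficients have norm at most $1/k$ (Lemma \ref{l:bias}). As a result, mean-zero functions of the accumulator alone are approximate eigenvectors of the Laplacian, with the large eigenvalue $4k$. An eigenvector with a small eigenvalue is nearly orthogonal to them, and so the spectral gap of the walk on tuples applies to it with little loss.

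The closest earlier argument is \cite[Proposition 10]{KNO}, which passes property (T) from $\Aut(\F_k)$ to its semidirect product with $\F_k$. The idea of making such a reduction comes from there. In \cite[Section 6]{MM} that proposition is shown to give a normalized spectral gap of order $k^{-4}$, whereas the theorem requires order $k^{-1}$ with a specific constant. The averages in Lemma \ref{l:bias} are related to the automorphism-invariant positive definite functions surveyed in \cite{CMP}. The fact that a Nielsen move turns a product of two generators into a single generator, used in Lemma \ref{l:law}, is also central in \cite{SS}, where it is called absorption. The computer-free proofs of property (T) in \cite{N,SS} apply to sufficiently large $k$ and proceed by a limiting argument, so they cannot replace Theorem \ref{t:kkn} here.

\textbf{Outline}. Section \ref{s:pra} bounds the bias of one entry of a random tuple. Section \ref{s:praa} introduces the accumulator and applies this bound to it. Section \ref{s:main} contains the spectral gap estimate and the proof of the theorem.

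\section{Product replacement algorithm}\label{s:pra}

Fix a finite group $G$ and a generating $k$-tuple $S_0$, where $k\geq 2$. An \textit{$N$-move} changes a tuple $(g_1,\ldots,g_k)$ by replacing one entry $g_i$ with
\[
g_ig_j,\qquad g_ig_j^{-1},\qquad g_jg_i\qquad\text{or}\qquad g_j^{-1}g_i,
\qquad\text{where } j\neq i.
\]
There are $4k(k-1)$ such moves. Let $\Gamma$ be the set of tuples that can be reached from $S_0$ by $N$-moves. Every tuple in $\Gamma$ generates $G$, and every $N$-move permutes $\Gamma$.

In this section $(g_1,\ldots,g_k)$ is a uniformly random element of $\Gamma$, and $\EE$ is the expectation with respect to it.

\begin{lemma}\label{l:law}
The elements $g_i^{\pm1}$, and the products $g_i^{\pm1}g_j^{\pm1}$ with $i\neq j$ and any choice of signs, all have the same law. This law is invariant under conjugation.
\end{lemma}

\begin{proof}
Write $\sim$ for equality in law. Since $N$-moves preserve the uniform measure on $\Gamma$, for $i\neq j$ we have $g_ig_j^{\pm1}\sim g_i\sim g_j^{\pm1}g_i$. Taking inverses gives $g_j^{\pm1}g_i^{-1}\sim g_i^{-1}\sim g_i^{-1}g_j^{\pm1}$. So each of the products has the law of both of its factors, and the first claim follows.

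Conjugating all entries by a fixed $h\in G$ commutes with the $N$-moves. Hence $h\Gamma h^{-1}$ is the set of tuples that can be reached from $hS_0h^{-1}$. If $h$ is an entry of $S_0$, then $hS_0h^{-1}$ is obtained from $S_0$ by $2(k-1)$ moves, so $h\Gamma h^{-1}=\Gamma$. The entries of $S_0$ generate $G$, so this equality holds for every $h\in G$.
\end{proof}

\begin{example}
This law need not be uniform. For $G=\{\pm1\}$, the set $\Gamma$ consists of all tuples other than $(1,\ldots,1)$, and $\EE g_1=-1/(2^k-1)$.
\end{example}

The next lemma is the key step.

\begin{lemma}\label{l:bias}
Let $\rho$ be a unitary representation of $G$ on a finite-dimensional complex space $V$ with no nonzero invariant vectors. Then $\|\EE\rho(g_1)\|\leq 1/k$ in the operator norm.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is irreducible. By Lemma \ref{l:law} and Schur's lemma, $\EE\rho(g_i)=m\cdot\mathrm{Id}$ for a scalar $m$ that does not depend on $i$.

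Let $H_i=\la g_j : j\neq i\ra$, let $V_i$ be the space of $H_i$-invariant vectors, and let $Q_i=|H_i|^{-1}\sum_{h\in H_i}\rho(h)$ be the orthogonal projection onto $V_i$. Conditioned on the other entries, $g_i$ is uniform on a union of cosets $gH_i$, because $\Gamma$ is closed under $N$-moves. Therefore $\EE\rho(g_i)=\EE[\rho(g_i)Q_i]$. Taking traces, we obtain
\begin{equation}\label{eq:trace}
|m|\dim V\leq\EE\dim V_i.
\end{equation}

For every tuple in $\Gamma$, the sum $V_1+\dots+V_k$ is direct. Indeed, suppose that $v_1+\dots+v_k=0$ with $v_j\in V_j$. The element $g_i$ fixes every $v_j$ with $j\neq i$, so it fixes $v_i$ too. Thus $v_i$ is fixed by $\la g_i,H_i\ra=G$, and $v_i=0$.

It follows that $\sum_i\dim V_i\leq\dim V$. Summing \eqref{eq:trace} over $i$ gives $k|m|\leq1$.
\end{proof}

\section{Product replacement accumulator algorithm}\label{s:praa}

Let $\Sigma=G\times\Gamma$. We write its elements as $(g_0|S)$, where $S=(g_1,\ldots,g_k)$, and call $g_0$ the \textit{accumulator}. The $N$-moves act on $S$ and leave $g_0$ unchanged. A \textit{$C$-move} leaves $S$ unchanged and replaces $g_0$ with $g_0g_j^{\pm1}$ or $g_j^{\pm1}g_0$, where $1\leq j\leq k$. There are $4k$ such moves, and so $4k^2$ moves in all. Each move is a permutation of $\Sigma$ whose inverse is a move of the same type. The resulting $4k^2$-regular graph on $\Sigma$ is denoted by $\Sigma'_k(G)$ in \cite{MM}.

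\textbf{The algorithm for $(G,S_0)$:}
\begin{enumerate}
\item Set the state to $(1|S_0)$.
\item Repeat $t$ times: toss a fair coin, and on heads apply one of the $4k^2$ moves, chosen uniformly.
\item Output $g_0$.
\end{enumerate}

We denote the law of the output by $\nu_t$. Its total variation distance from the uniform law is $\|\nu_t-U_G\|_{\mathrm{tv}}=\max_{B\subseteq G}|\nu_t(B)-U_G(B)|$.

All $L^2$-spaces below are complex and are taken with respect to uniform probability measures. For self-adjoint operators, $X\geq Y$ means that $X-Y$ is positive semidefinite. Define self-adjoint operators on $L^2(\Sigma)$ by
\[
\Delta^Nf=\sum_{N\text{-moves }s}(f-f\circ s),\qquad
Tf=\sum_{C\text{-moves }s}f\circ s,\qquad
\Delta=\Delta^N+4k-T.
\]
Then $0\leq\Delta^N\leq\Delta\leq 8k^2$, and the transition operator of the algorithm is $1-\Delta/(8k^2)$.

The $N$-moves connect $\Gamma$, so $\ker\Delta^N$ consists of the functions that depend only on the accumulator. The orthogonal projection $P$ onto this kernel averages over $S\in\Gamma$. Let
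\[
\mathcal H=\Big\{f\in L^2(\Sigma) : \sum_{g\in G}f(g|S)=0\text{ for every }S\in\Gamma\Big\}.
\]
Clearly $P$ preserves $\mathcal H$. So does $\Delta$, since every move permutes the sets $G\times\{S\}$.

\begin{lemma}\label{l:T}
If $p\in\mathcal H$ depends only on the accumulator, then $\|Tp\|^2\leq 32k\|p\|^2$.
\end{lemma}

\begin{proof}
Regard $p$ as a mean-zero function on $G$. Let $\rho$ be the right regular representation on such functions; it has no nonzero invariant vectors. Write $T=T_R+T_L$, according to the side on which the accumulator is multiplied. With $a$ and $b$ running over the list $g_1^{\pm1},\ldots,g_k^{\pm1}$, we have
\[
\|T_Rp\|^2=\EE\Big\|\sum_a\rho(a)p\Big\|^2=\sum_{a,b}\big\la\EE\rho(b^{-1}a)\,p,p\big\ra.
\]
In $4k$ of the terms, $a$ and $b$ have the same index. Each of these has absolute value at most $\|p\|^2$. Each of the other $4k(k-1)$ terms has absolute value at most $\|p\|^2/k$, by Lemmas \ref{l:law} and \ref{l:bias}. Hence $\|T_Rp\|^2\leq 8k\|p\|^2$. The left regular representation gives the same bound for $T_L$, so $\|Tp\|\leq2\sqrt{8k}\,\|p\|$.
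\end{proof}

\section{Proof of the main result}\label{s:main}

We first transfer an arbitrary spectral gap from $\Delta^N$ to $\Delta$. Then we insert the gap provided by \cite{KKN} and read off the rate of convergence.

\subsection{Adding the accumulator}

\begin{theorem}\label{t:transfer}
Suppose that all nonzero eigenvalues of $\Delta^N$ are at least $\mu$, where $0<\mu\leq0.4k$. Then all eigenvalues of $\Delta$ on $\mathcal H$ are at least $\big(1-\frac{5}{2k}\big)\mu$.
\end{theorem}

\begin{proof}
Let $f\in\mathcal H$ be a unit vector with $\Delta f=\lambda f$. We may assume that $\lambda\leq0.4k$. Put $p=Pf$. Then $\la f,p\ra=\|p\|^2$ and $Tp=(4k-\Delta)p$, so Lemma \ref{l:T} gives
\[
3.6k\,\|p\|^2\leq(4k-\lambda)\|p\|^2=\la f,Tp\ra\leq\sqrt{32k}\,\|p\|.
\]
Thus $\|p\|^2\leq\frac{32}{3.6^2k}<\frac{5}{2k}$. Since $p$ is the component of $f$ in $\ker\Delta^N$, we conclude that
\[
\lambda=\la\Delta f,f\ra\geq\la\Delta^Nf,f\ra\geq\mu\big(1-\|p\|^2\big)\geq\Big(1-\frac{5}{2k}\Big)\mu.\qedhere
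\]
\end{proof}

\subsection{Spectral gap estimates}

We recall the notation of \cite{KKN}. The group $\SAut(\F_n)$ is generated by the Nielsen automorphisms $x_i\mapsto x_ix_j^{\pm1}$ and $x_i\mapsto x_j^{\pm1}x_i$ of the free group $\F_n=\la x_1,\ldots,x_n\ra$. For a two-element set $e\subseteq\{1,\ldots,n\}$, let $\Delta_e=\sum_s(1-s)\in\mathbb R[\SAut(\F_n)]$, where $s$ runs over the eight generators with $\{i,j\}=e$. Put
\[
\Delta_n^N=\sum_e\Delta_e,\qquad
\Sq_n=\sum_e\Delta_e^2,\qquad
\Adj_n=\sum_{|e\cap e'|=1}\Delta_e\Delta_{e'},\qquad
\Opp_n=\sum_{e\cap e'=\emptyset}\Delta_e\Delta_{e'},
\]
where the pairs $(e,e')$ are ordered. Thus $(\Delta_n^N)^2=\Sq_n+\Adj_n+\Opp_n$.

\begin{theorem}[{Kaluba, Kielak and Nowak \cite[Remark 5.8]{KKN}}]\label{t:kkn}
The element
\[
\Adj_5+3\Opp_5-1.2\,\Delta_5^N
\]
is a finite sum of elements of the form $\xi^*\xi$ with $\xi\in\mathbb R[\SAut(\F_5)]$. Here $*$ is the linear map that inverts group elements.
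\end{theorem}

The constant in \cite{KKN} is somewhat larger than $1.2$. We may round it down because $\Delta_5^N$ is itself such a sum. For $k\geq9$ the next lemma is an instance of \cite[Proposition 4.1]{KKN}. We repeat that argument, adding one identity to cover $k=6,7,8$.

\begin{lemma}\label{l:N-gap}
Let $k>5$ and $u=\min\{1,\frac{k-3}{6}\}$. All nonzero eigenvalues of $\Delta^N$ are at least $0.4\,u\,(k-2)$.
\end{lemma}

\begin{proof}
The group $\SAut(\F_k)$ acts on $\Gamma\subseteq\operatorname{Hom}(\F_k,G)$ by precomposition, and its generators act as the $N$-moves. So elements of its group ring act on $L^2(\Sigma)$, and $\Delta_k^N$ acts as $\Delta^N$.

Apply Theorem \ref{t:kkn} to each five-element subset of $\{1,\ldots,k\}$ and add the resulting operator inequalities. A term involving $r$ indices occurs for $\binom{k-r}{5-r}$ subsets. After dividing by $\binom{k-3}{2}$, we get
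\[
\Adj_k+\frac{6}{k-3}\Opp_k\geq0.4(k-2)\Delta^N.
\]
The operators $\Delta_e$ are positive semidefinite, and those with disjoint $e$ commute. Hence $\Sq_k\geq0$ and $\Opp_k\geq0$. Moreover,
\[
2\Sq_k+\Adj_k=\sum_{i=1}^k\Big(\sum_{e\ni i}\Delta_e\Big)^2\geq0.
\]
Since $\frac12\leq u\leq1$, it follows that $\Sq_k+(1-u)\Adj_k\geq0$. Using also $\frac{6u}{k-3}\leq1$, we obtain
\[
(\Delta^N)^2\geq u\Adj_k+\Opp_k\geq u\Big(\Adj_k+\frac{6}{k-3}\Opp_k\Big)\geq0.4\,u\,(k-2)\Delta^N.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:gap}
For $k>5$, all eigenvalues of $\Delta$ on $\mathcal H$ are at least $0.4(k-5)$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:transfer} and Lemma \ref{l:N-gap}, it is enough to check that $u(k-2)\big(1-\frac{5}{2k}\big)\geq k-5$. For $k=6,7,8$ the left-hand side equals $\frac76$, $\frac{15}{7}$, $\frac{55}{16}$ respectively. For $k\geq9$ it equals $k-\frac92+\frac5k$.
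\end{proof}

\subsection{Rate of convergence}

\begin{theorem}\label{t:main}
Let $k>5$. For every finite group $G$, every generating $k$-tuple $S_0$ and every $t\geq0$,
\[
\|\nu_t-U_G\|_{\mathrm{tv}}\leq\frac12\,|G|^{(k+1)/2}\exp\Big(-\frac{(k-5)\,t}{20k^2}\Big).
\]
In particular, $\|\nu_t-U_G\|_{\mathrm{tv}}<\epsilon$ for $t\geq\frac{20k^2}{k-5}\big(\frac{k+1}{2}\log|G|+\log(\epsilon^{-1})\big)$.
\end{theorem}

\begin{proof}
Let $M=1-\Delta/(8k^2)$ be the transition operator. By Corollary \ref{c:gap}, its eigenvalues on $\mathcal H$ lie in $\big[0,1-\frac{k-5}{20k^2}\big]$. Given $B\subseteq G$, put $\varphi(g_0|S)=\mathbf 1_B(g_0)-U_G(B)$. Then $\varphi\in\mathcal H$ and $\|\varphi\|\leq\frac12$. Hence
\[
|\nu_t(B)-U_G(B)|=|(M^t\varphi)(1|S_0)|\leq|\Sigma|^{1/2}\|M^t\varphi\|\leq\frac12\,|\Sigma|^{1/2}\Big(1-\frac{k-5}{20k^2}\Big)^t.
\]
It remains to use $|\Sigma|\leq|G|^{k+1}$ and $1-x\leq e^{-x}$.
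\end{proof}

\begin{remark}
The orthogonal complement of $\mathcal H$ consists of the functions that depend only on $S$, and there $\Delta=\Delta^N$. So Lemma \ref{l:N-gap} and Corollary \ref{c:gap} show that, for $k>5$, the whole graph $\Sigma'_k(G)$ has normalized spectral gap at least $\frac{0.4(k-5)}{4k^2}$. This recovers \cite[Corollary 5.4]{MM} as well. We do not reprove the intermediate sum-of-squares statement in $\mathbb R[\A_k]$ \cite[Theorem 5.2]{MM}, which the mixing bound no longer needs.
\end{remark}

\end{document}
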